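\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The exact vanishing range for logarithmic Chern classes]
{The exact vanishing range for logarithmic \\ Chern classes of
equivariant embeddings}
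\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that a connected affine algebraic group $G$ acts on a smooth
variety $X$ of dimension $n$, and that the complement of a strict normal
crossing divisor $D=D_1+\dots+D_m$ is a single orbit $G/H$. Put
$r=\rk(G)-\rk(H)$. Over an algebraically closed field of any
characteristic, we prove that
\begin{equation}\label{van}
c_i(\Omega^1_X(\log D))=0\quad\text{for $i>n-r$}
\end{equation}
in the integral Chow ring, and that for complete $X$
\begin{equation}\label{GB}
(-1)^{n-r}\int_X c_{n-r}(\Omega^1_X(\log D))
\prod_{j=1}^m\frac{D_j}{1-e^{-D_j}}=\frac{|W_G|}{|W_H|},
\end{equation}
where $W_G$ and $W_H$ are the Weyl groups. So the last non-zero Chern
class has degree exactly $n-r$, on every such compactification of every
homogeneous space. For $r=0$, formula \eqref{GB} is the formula of Hopf
and Samelson \cite{HS} for the Euler characteristic of $G/H$.

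Our starting point is the theorem of Brion and Kausz
\cite[Theorem 2.4]{BK}. It gives the vanishing of the $G$-equivariant
classes in the range \eqref{van}, with rational coefficients, when $X$
is a \emph{regular} $G$-variety. Regularity is a strong condition: a
complete regular complex variety is spherical under a Levi subgroup of
$G$ \cite[Theorem 3.2.1]{Br1}. In contrast, every complex homogeneous
space has an equivariant normal crossing compactification.

Our vanishing theorem needs neither regularity nor an open orbit. It
holds for the $G$-equivariant classes after multiplication by the
torsion index of $G$. This index is $1$ for the products of general
linear groups that occur in the application of \cite{BK} to moduli of
vector bundles.

Over $\C$ we add two further optimality statements. First, every prime
factor of the torsion index really has to be inverted. Second, on all
sufficiently fine compactifications of $G/H$, \emph{each} of the classes
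$c_0,c_1,\dots,c_{n-r}$ is non-zero. We do not know whether the words
``sufficiently fine'' can be dropped for the intermediate classes.

\vspace{2mm}
The closest earlier results concern the case where the logarithmic
tangent bundle is globally generated. Kiritchenko \cite{Ki} found the
vanishing range and the last Chern class for regular compactifications
of reductive groups. Brion and Joshua \cite{BJ} computed all the classes
for wonderful symmetric varieties of minimal rank. For complete log
homogeneous complex varieties, Brion \cite[\S2.3]{Br2} showed that the
bundle of isotropy Lie algebras maps to $\Lie(G)$ with general fibers of
dimension $r$; the range of non-zero ordinary Chern classes of those
varieties can be read off from this. Beyond the globally generated case,
Huh \cite{Hu} proved that the Chern classes of the logarithmic tangent
bundle are effective when there are finitely many orbits.

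We borrow several ideas. Moving a fixed point of a torus from the
boundary into the open orbit is a step in \cite[Proposition 3.2]{BK} and
in \cite[\S2]{BP}. Brion and Peyre \cite{BP} used a general subtorus of
dimension $r$ to factor the virtual Poincar\'e polynomial of $G/H$, and
the number $|W_G|/|W_H|$ appears there. The fixed point formula for the
$\chi_y$-genus goes back to \cite{Ko}; its relation to the
Bia\l ynicki-Birula decomposition is studied by Weber \cite{We}.

\section{Definitions and statement of the Theorems}

The ground field $k$ is algebraically closed, varieties are irreducible,
and points are closed. Unless otherwise stated, $G$ is a smooth connected
affine algebraic group, $B$ a Borel subgroup and $T\subseteq B$ a maximal
torus. Isotropy groups in $G$ carry their reduced structure. The rank of
a closed subgroup $H$ is the dimension of a maximal torus $S$ of $H$, and
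$W_H=N_H(S)/C_H(S)$. The fiber of a vector bundle $V$ at $x$ is written
$V(x)$.

\begin{definition}
A \emph{$G$-pair} $(X,D)$ consists of a smooth $G$-variety $X$ and a
$G$-stable strict normal crossing divisor $D$, with irreducible
components $D_1,\dots,D_m$. We write
$$
n=\dim X,\quad U=X\setminus D,\quad D_J=\bigcap_{j\in J}D_j,\quad
L_j=\Oo_X(D_j),
$$
with $D_\emptyset=X$, and we put
$$
r(U)=\rk(G)-\max_{u\in U}\rk(G_u).
$$
If $U$ is a single orbit and $X$ is complete, we call the pair a
\emph{model} of $U$. A model \emph{dominates} another if the identity of
$U$ extends to a morphism from the first to the second.
\end{definition}

We denote by $E_X=\Tt_X(-\log D)$ the dual of $\Omega^1_X(\log D)$. The
Chern classes of these two bundles agree up to sign. Differentiating the
action gives an equivariant \emph{action map}
$\Oo_X\otimes\Lie(G)\to E_X$.

\begin{example}
A regular $G$-variety with its boundary is a $G$-pair. The pair formed by
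$\Pp^n$ and a hyperplane is a model of $\Aa^n$ under translations, but it
is not regular for this group. For a finite subgroup $\Gamma$ of a
non-trivial semisimple complex group $G$, no model of $G/\Gamma$ is
regular, since $G/\Gamma$ is not spherical.
\end{example}

\begin{definition}
Consider the homogeneous integral polynomials of degree $\dim G/B$ in the
first Chern classes of the line bundles on $G/B$ given by characters of
$T$. The \emph{torsion index} $\tau(G)$ is the least positive integer
that is the integral over $G/B$ of such a polynomial (\cite{Gr},
\cite{To}).
\end{definition}

Equivariant Chern classes are taken in the integral equivariant Chow ring
$\CH^*_G(X)$ of \cite{EG}. Over $\C$, the cycle map carries them to the
usual classes in $H^*_G(X,\Z)$.

\begin{theorem}\label{thm1}
Let $(X,D)$ be a $G$-pair and let $r=r(U)$.
\begin{enumerate}
\item For $i>n-r$ we have $c_i^T(\Omega^1_X(\log D))=0$ in $\CH^i_T(X)$,
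and hence $c_i(\Omega^1_X(\log D))=0$ in $\CH^i(X)$.
\item For $i>n-r$ we have $\tau(G)\,c_i^G(\Omega^1_X(\log D))=0$ in
$\CH^i_G(X)$.
\item In characteristic zero, there are $r$ elements of $\Lie(T)$ whose
images in $E_X(x)$ are linearly independent for every $x\in X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $(X,D)$ be a model of a homogeneous space with isotropy group $H$,
and let $r=\rk(G)-\rk(H)$. Then \eqref{GB} holds. In particular
$c_{n-r}(\Omega^1_X(\log D))$ is not numerically trivial, and
$c^G_{n-r}(\Omega^1_X(\log D))$ is not a torsion class.
\end{theorem}

\begin{theorem}\label{thm3}
Let $k=\C$. Every homogeneous space $G/H$ has a projective model $X_0$
such that, on each model $(X,D)$ dominating $X_0$, the class
$c_i(\Omega^1_X(\log D))\in H^{2i}(X,\Q)$ is non-zero if and only if
$$
0\leq i\leq \dim(X)-\rk(G)+\rk(H).
$$
\end{theorem}

These theorems are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.
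For the rest of this section let $k=\C$. The next statement shows that
$\Z[1/\tau(G)]$ is the smallest subring of $\Q$ over which the
$G$-equivariant vanishing always holds, even for regular varieties.

\begin{proposition}
Let $p$ be a prime dividing $\tau(G)$. There is a closed subgroup $H$
with $\rk(H)<\rk(G)$ such that, for every $G$-pair with $U=G/H$, the
class $c_n^G(\Omega^1_X(\log D))$ is non-zero in $H_G^{2n}(X,\F_p)$.
\end{proposition}

\begin{proof}
By Borel's theorem, $p$ divides $\tau(G)$ if and only if $G$ has an
elementary abelian $p$-subgroup $A$ that lies in no torus
(\cite[\S4]{Bo} and \cite[\S1]{To}, applied to a maximal compact
subgroup). Put $H=C_G(A)\supseteq A$. The centralizer of a maximal torus
of $G$ is the product of that torus and a unipotent group. So a maximal
torus of $G$ contained in $H$ would contain $A$. Hence $\rk(H)<\rk(G)$.

Since $\Lie(H)=\Lie(G)^A$, all weights of $A$ on the cotangent space at
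the base point of $G/H$ are non-trivial. The restriction of $c_n^G$ to
$H^*(BA,\F_p)$ is the product of their first Chern classes. These are
non-zero elements of the polynomial subring generated by the first Chern
classes of characters, so the product is non-zero.
\end{proof}

\begin{corollary}
Let $G$ be any connected complex algebraic group, with largest connected
affine subgroup $G'$. Let $(X,D)$ be a model of $G/H$ and put
$$
s=\dim(G/G'H)+\rk(G')-\rk(G'\cap H).
$$
Then $s$ is the largest number of everywhere linearly independent
sections of $\Tt_X(-\log D)$, and the last non-zero Chern class of this
bundle has degree $n-s$.
\end{corollary}

\begin{proof}
As $X$ is smooth, the map from $G/H$ to the abelian variety $A=G/G'H$
extends to an equivariant morphism $\alpha:X\to A$. By homogeneity,
$\alpha$ is smooth on every $D_J$. So $E_X\to\alpha^*\Tt_A$ is onto, the
fiber $Y$ over the origin is a model of $G'/(G'\cap H)$, and
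$c(E_X)|_Y=c(E_Y)$.

Theorem \ref{thm1}(3), applied to $G'$ acting on $X$, gives $s-\dim A$
independent sections tangent to the fibers. Together with elements of
$\Lie(G)$ lifting a basis of $\Lie(A)$, they give $s$ independent
sections. By Theorem \ref{thm2} we have $c_{n-s}(E_X)|_Y\neq0$, so there
cannot be more.
\end{proof}

Let $c_*$ be MacPherson's transformation from constructible functions to
homology \cite{Ma}. It commutes with proper push-forward, and for every
complex pair one has, by \cite{Al1},
\begin{equation}\label{csm}
c_*(1_U)=c(E_X)\cap[X].
\end{equation}

\begin{corollary}
Let $O\cong G/H$ be an orbit in a complex $G$-variety, which may be
singular. Then $c_*(1_O)$ has no component of complex dimension less than
$\rk(G)-\rk(H)$.
\end{corollary}

\begin{proof}
Apply \eqref{csm} and Theorem \ref{thm1} to an equivariant log resolution
of $(\overline O,\overline O\setminus O)$, and push forward.
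\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

Let $(X,D)$ be a $T$-pair. For $x\in X$ we write $T_x$ for the
\emph{scheme-theoretic} isotropy group in $T$. Let $T_{(x)}\subseteq T_x$
be the common kernel of its actions on the lines $L_1(x),\dots,L_m(x)$.
Only the $j$ with $x\in D_j$ matter here, since the canonical section of
$L_j$ is invariant.

We use two standard facts. First, only finitely many subgroup schemes
occur as $T_x$. Indeed, $X$ is covered by finitely many $T$-stable affine
open sets \cite{Su}, each of which embeds into a $T$-module. Second, for
a closed subgroup scheme $S\subseteq T$ the fixed scheme $X^S$ is smooth,
with tangent spaces $\Tt_X(x)^S$ \cite[A.8.10]{CGP}.

We call a smooth closed subvariety $Z$ \emph{transversal} to $D$ if at
each of its points there are local coordinates $f_1,\dots,f_n$ on $X$
with
\begin{equation}\label{coord}
D=\{f_1\cdots f_b=0\},\qquad Z=\{f_{b+1}=\dots=f_{b+d}=0\}.
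\end{equation}
Then $D|_Z$ has strict normal crossings, and there is an exact sequence
\begin{equation}\label{normal}
0\to E_Z\to E_X|_Z\to N_{Z/X}\to0.
\end{equation}

\begin{proposition}\label{fixed}
Let $S\subseteq T$ be a closed subgroup scheme and $Z$ a connected
component of $X^S$. Let $w_j$ be the character by which $S$ acts on
$L_j|_Z$. Then $w_j$ is trivial if and only if $Z\not\subseteq D_j$. If
$Z\not\subseteq D$, then $Z$ is transversal to $D$.
\end{proposition}

\begin{proof}
If $Z\not\subseteq D_j$, the canonical section of $L_j$ is non-zero
somewhere on $Z$, so $w_j$ is trivial. Now take $x\in Z$, and let $J$ be
the set of $j$ such that $x\in D_j$ and $w_j$ is trivial. As $S$ is
linearly reductive, the surjection
$\Tt_X(x)\to\bigoplus_{j\in J}L_j(x)$ remains surjective on
$\Tt_X(x)^S=\Tt_Z(x)$. So local equations of the $D_j$, $j\in J$,
restrict to part of a coordinate system on $Z$. This gives the converse
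and the transversality.
\end{proof}

Note that $T_{(x)}$ depends only on $T_x$ and on the component of
$X^{T_x}$ through $x$. So there are only finitely many groups $T_{(x)}$.
The second part of the next statement is a variant of
\cite[Proposition 2.1.2]{Br1}.

\begin{proposition}\label{kernel}
For every $x\in X$ there is a point $u\in U$ with $T_{(x)}\subseteq T_u$.
The kernel of the action map $\Lie(T)\to E_X(x)$ is $\Lie(T_{(x)})$.
\end{proposition}

\begin{proof}
By Proposition \ref{fixed}, the component of $X^{T_{(x)}}$ through $x$
lies in no $D_j$. Being irreducible, it meets $U$.

Choose coordinates at $x$ with $D=\{f_1\cdots f_b=0\}$, and put
$\partial_j=\partial/\partial f_j$. In the basis
$f_1\partial_1,\dots,f_b\partial_b,\partial_{b+1},\dots,\partial_n$ of
$E_X$, the vector field of $\xi\in\Lie(T)$ has coefficients
$\xi(f_j)/f_j$ for $j\leq b$ and $\xi(f_j)$ for $j>b$. Those with $j>b$
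vanish at $x$ if and only if $\xi\in\Lie(T_x)$. In that case the values
at $x$ of the others are, up to sign, the eigenvalues of $\xi$ on the
normal lines of the components of $D$ through $x$.
\end{proof}

In characteristic zero this is all that we need. In positive
characteristic the groups $T_u$ may be non-reduced, and their Lie
algebras too large. We deal with this by blowing up. The following
formula is the additivity of $c_*$ in a form valid in every
characteristic; compare \cite{Al2}.

\begin{proposition}\label{blow}
Let $\iota:Z\to X$ be a smooth closed $T$-stable subvariety of
codimension $d\geq1$, transversal to $D$. Let $\pi:X'\to X$ be its
blow-up, with exceptional divisor $W$, and give $X'$ the boundary
$\pi^{-1}(D)+W$. Then
$$
c_i^T(E_X)=\pi_*c_i^T(E_{X'})+\iota_*c^T_{i-d}(E_Z).
$$
\end{proposition}

\begin{proof}
Write $N=N_{Z/X}$, and let $\epsilon:W\to X'$ and $g:W\to Z$ be the
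natural maps. There is an equivariant exact sequence
\begin{equation}\label{elem}
0\to E_{X'}\to\pi^*E_X\to\epsilon_*g^*N\to0.
\end{equation}
To check this, use the coordinates \eqref{coord} and the chart
$f_{b+1}=y$, $f_{b+l}=yy_l$ for $2\leq l\leq d$. Then
$$
y\frac{\partial}{\partial y}
=y\Big(\partial_{b+1}+\sum_{l=2}^d y_l\partial_{b+l}\Big),\qquad
\frac{\partial}{\partial y_l}=y\,\partial_{b+l}.
$$
These span the same module as $y\partial_{b+1},\dots,y\partial_{b+d}$,
and the other basis vectors are unchanged.

We now pass to the smooth mixed spaces that define $\CH_T^*$, and drop
$T$ from the notation. Put $\zeta=c_1(\Oo_W(-W))$ and
$$
\beta=g^*c(N)^{-1}\sum_{l=0}^{d-1}g^*c_l(N)\,
\frac{(1+\zeta)^{d-l}-1}{\zeta},
$$
where the fractions are polynomials in $\zeta$. Thus
$c(g^*N\otimes\Oo_W(-W))/c(g^*N)=1+\zeta\beta$. The Riemann--Roch theorem
without denominators \cite[Theorem 15.3]{Fu} gives
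$$
c(\epsilon_*g^*N)=1+\epsilon_*\big(\beta(1+\zeta\beta)^{-1}\big).
$$
Since $\epsilon_*a\cdot\epsilon_*a'=-\epsilon_*(\zeta aa')$, the inverse
of this class is $1-\epsilon_*\beta$. The sum in the definition of
$\beta$ is monic of degree $d-1$ in $\zeta$, so $g_*\beta=c(N)^{-1}$. By
\eqref{elem}, \eqref{normal} and the projection formula,
\[
\pi_*c(E_{X'})=c(E_X)\big(1-\iota_*c(N)^{-1}\big)=c(E_X)-\iota_*c(E_Z).
\qedhere
\]
\end{proof}

\begin{proposition}\label{torus}
If all $T$-orbits in $U$ have dimension at least $r$, then $c_i^T(E_X)=0$
for $i>n-r$.
\end{proposition}

\begin{proof}
We use induction on the number $\nu$ of distinct group schemes $T_u$ with
$u\in U$.

If $\nu=1$, the common isotropy group $S$ acts trivially on $U$, hence on
$X$. The torus $T/S$ has dimension at least $r$ and acts on $U$ with
trivial isotropy group schemes. By Proposition \ref{kernel} for $T/S$,
the map $\Oo_X\otimes\Lie(T/S)\to E_X$ is injective on every fiber. So
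$E_X$ has an equivariantly trivial subbundle of rank at least $r$, and
the Whitney formula gives the claim.

If $\nu>1$, let $S$ be maximal among the $T_u$. Let $Z_1,\dots,Z_a$ be
the components of $X^S$ that meet $U$. They are disjoint $T$-stable
proper subvarieties, transversal to $D$ by Proposition \ref{fixed}. By
maximality, their union meets $U$ exactly in the points with $T_u=S$. So
each pair $(Z_l,D|_{Z_l})$ has $\nu=1$.

Blow up the $Z_l$ one after another as in Proposition \ref{blow}. The
resulting pair has open part $U\setminus\bigcup Z_l$, on which only
$\nu-1$ isotropy group schemes occur. If $Z_l$ has codimension $d$ and
$i>n-r$, then $i-d>\dim Z_l-r$. So by induction all terms in the
resulting expression for $c_i^T(E_X)$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $u\in U$ we have $\dim T_u\leq\rk(G_u)\leq\dim T-r$. So (1) follows
from Proposition \ref{torus}.

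For (2) we use Grothendieck's transfer argument. Let $p:X\times G/B\to X$
be the projection. We have $\CH_G^*(X\times G/B)=\CH_T^*(X)$, and $p^*$
is the restriction from $G$ to $T$. By the definition of $\tau(G)$, there
is a class $f\in\CH_G^{\dim G/B}(X\times G/B)$ with $p_*f=\tau(G)$.
Therefore
$$
\tau(G)\,c_i^G(E_X)=p_*\big(f\cdot c_i^T(E_X)\big)=0\quad\text{for $i>n-r$}.
$$

In characteristic zero, the finitely many subspaces $\Lie(T_u)$,
$u\in U$, have codimension at least $r$ in $\Lie(T)$. A general subspace
of dimension $r$ meets each of them trivially. By Proposition
\ref{kernel} it injects into every $E_X(x)$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

Fix a prime $\ell$ invertible in $k$, and put $q=t^2$. For a separated
$k$-scheme $Y$ of finite type, the weight filtration defines the virtual
Poincar\'e polynomial
$$
P(Y)=\sum_{j,w}(-1)^j\dim\operatorname{gr}^W_wH^j_c(Y,\Q_\ell)\,t^w
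$$
(see \cite[Chapter 2, \S3]{CNS}). It is additive for partitions into
locally closed subsets and multiplicative for products, and $P(\Aa^1)=q$.
For $Y$ smooth and complete we also consider the Hirzebruch genus
$$
h(Y)=\sum_p(-q)^p\chi(Y,\Omega^p_Y).
$$
At $t=1$, both $P(Y)$ and $h(Y)$ are equal to the top Chern number of $Y$.

Suppose that $\Gm$ acts on a smooth complete $Y$. For a component $F$ of
the fixed locus, let $a_F$ be the number of positive weights in its
normal bundle. Then
\begin{equation}\label{BB}
\phi(Y)=\sum_Fq^{a_F}\phi(F)\qquad\text{for $\phi=P$ and for $\phi=h$}.
\end{equation}
For $P$ this holds because $Y$ is a disjoint union of locally trivial
$\Aa^{a_F}$-bundles over the $F$ (\cite{BB}, \cite{Su}).

For $h$ we recall the usual argument, which works in any characteristic.
By the Lefschetz formula in equivariant $K$-theory \cite{Th}, the
character of $\sum_{p,j}(-q)^p(-1)^jH^j(Y,\Omega_Y^p)$ is
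$$
\sum_F\int_F\operatorname{td}(F)
\sum_p(-q)^p\operatorname{ch}(\Omega^p_F)
\prod_l\frac{1-qz^{-m_l}e^{-y_l}}{1-z^{-m_l}e^{-y_l}}.
$$
Here the $y_l$ are the Chern roots of the normal bundle of $F$, and the
$m_l\neq0$ are their weights. This Laurent polynomial in $z$ has finite
limits at $0$ and $\infty$, so it is constant and equal to $h(Y)$.
Letting $z\to0$ gives \eqref{BB}.

\begin{proposition}\label{index}
Let $(X,D)$ be a complete $T$-pair such that all orbits in $U$ have
dimension at least $r$. Then $(q-1)^r$ divides $P(U)$, and
$$
\int_Xc_{n-r}(E_X)\prod_{j=1}^m\frac{D_j}{1-e^{-D_j}}
=\frac{P(U)}{(q-1)^r}\bigg|_{t=1}.
$$
\end{proposition}

\begin{proof}
For $\phi=P$ or $h$, put $\phi(X,D)=\sum_J(-1)^{|J|}\phi(D_J)$. Then
$P(X,D)=P(U)$. We first compare $P(X,D)$ with $h(X,D)$.

Choose $\lambda:\Gm\to T$ with $X^\lambda=X^T$. For a component $F$ of
$X^T$ let $I_F=\{j\mid F\subseteq D_j\}$. By Proposition \ref{fixed},
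$T$ acts trivially on $L_j|_F$ for $j\notin I_F$, while $\lambda$ has
non-zero weight on $L_j|_F$ for $j\in I_F$. For $x\in F$ the group
$T_{(x)}$ is therefore cut out by $|I_F|$ characters. It has codimension
at least $r$ by Proposition \ref{kernel}, so $|I_F|\geq r$.

Let $I_F^+\subseteq I_F$ be the set of indices of positive weight. The
normal bundle of $F\cap D_J$ in $D_J$ has $a_F-|J\cap I_F^+|$ positive
weights, and $F\cap D_J$ depends only on $J\setminus I_F$. Apply
\eqref{BB} to every $D_J$ and sum first over $J\cap I_F$. Each index in
$I_F^+$ gives a factor $1-q^{-1}$, and each index in $I_F\setminus I_F^+$
gives a factor $0$. Hence
$$
\phi(X,D)=\sum_{F:\ I_F=I_F^+}q^{a_F-|I_F|}(q-1)^{|I_F|}
\sum_{J\cap I_F=\emptyset}(-1)^{|J|}\phi(F\cap D_J).
$$
So $(q-1)^r$ divides $\phi(X,D)$, and the value of the quotient at $t=1$
is the same for $\phi=P$ and $\phi=h$.

It remains to compute this value for $h$. There are standard exact
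sequences
\begin{gather*}
0\to\Omega^p_X(\log D)(-D)\to\Omega^p_X\to
\bigoplus_{|J|=1}\Omega^p_{D_J}\to
\bigoplus_{|J|=2}\Omega^p_{D_J}\to\cdots,\\
0\to E_X\to\Tt_X\to\bigoplus_j\Oo_{D_j}(D_j)\to0.
\end{gather*}
With the Hirzebruch--Riemann--Roch theorem they give
$$
h(X,D)=\int_X\prod_{l=1}^n\frac{(1-qe^{-x_l})\,x_l}{1-e^{-x_l}}
\prod_{j=1}^m\frac{D_j}{e^{D_j}-1},
$$
where the $x_l$ are the Chern roots of $E_X$. By Proposition \ref{torus},
$c_i(E_X)=0$ for $i>n-r$. So any symmetric series in the $x_l$ may be
evaluated by setting $r$ of them equal to $0$, and replacing the
elementary symmetric functions of the others by
$c_1(E_X),\dots,c_{n-r}(E_X)$. The first product then becomes $(1-q)^r$
times a class whose value at $q=1$ is $c_{n-r}(E_X)$. Thus
$$
\frac{h(X,D)}{(q-1)^r}\bigg|_{t=1}
=(-1)^r\int_Xc_{n-r}(E_X)\prod_{j=1}^m\frac{D_j}{e^{D_j}-1}.
$$
Only the part of degree $r$ of the last product contributes. Replacing
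each $D_j$ by $-D_j$ therefore removes the sign.
\end{proof}

Over $\C$ the next statement is part of \cite[Theorem 1]{BP}. We give a
proof that works in every characteristic.

\begin{proposition}\label{count}
Let $U=G\cdot u$ be homogeneous, $H=G_u$ and $r=\rk(G)-\rk(H)$. Then the
value of $P(U)/(q-1)^r$ at $t=1$ is $|W_G|/|W_H|$.
\end{proposition}

\begin{proof}
Every $T$-variety has a dense $T$-stable affine open subset \cite{Su}.
After shrinking it, there are invertible eigenfunctions whose weights form
a basis of the lattice of all weights of its coordinate ring. The subset
is then a product $\Gm^s\times Y$, where $s$ is the dimension of its
orbits. By noetherian induction, the $T$-orbits of dimension greater than
$r$ contribute a multiple of $(q-1)^{r+1}$ to $P(U)$. So we may replace
$U$ by the union $U_r$ of the $T$-orbits of dimension $r$.

We may assume that $T$ contains a maximal torus $S$ of $H$. Put
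$C=C_G(S)$, a connected group. A point $g\cdot u$ lies in $U_r$ if and
only if $T$ contains a maximal torus of $gHg^{-1}$. By the conjugacy of
maximal tori in $H$ and in $C$, we get
$$
U_r=M\cdot u,\quad\text{where}\quad
M=\{g\in G\mid gSg^{-1}\subseteq T\}=N_G(T)\,C.
$$
The set $M$ consists of $|W_G|/|W_C|$ left cosets of $C$, and $W_H$
permutes these freely by right multiplication. For $g\in M$, the torus
$gSg^{-1}$ is the largest subtorus of $T$ fixing $g\cdot u$. So two
elements $g,g'\in M$ give the same point if and only if
$g^{-1}g'\in N_H(S)$. Hence $U_r$ is a disjoint union of
$|W_G|/(|W_C|\,|W_H|)$ translates of $C\cdot u$.

Put $\bar C=C/S$ and $\bar H=C_H(S)/S$. The map
$\bar C/\bar H\to C\cdot u$ is a universal homeomorphism. The group
$\bar H^0$ is unipotent, so $\bar C\to\bar C/\bar H^0$ is an isomorphism
on $\ell$-adic cohomology. Right translations act trivially on the
cohomology of the connected group $\bar C$. Taking invariants under
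$\bar H/\bar H^0$, we see that $\bar C\to C\cdot u$ is an isomorphism on
cohomology. Poincar\'e duality and the Bruhat decomposition now give
$$
q^{\dim\bar H}P(C\cdot u)=P(\bar C)
=q^a(q-1)^r\sum_{w\in W_C}q^{\operatorname{length}(w)}
$$
for some integer $a$. So each translate of $C\cdot u$ contributes
$|W_C|$.
\end{proof}

Theorem \ref{thm2} follows by combining Propositions \ref{index} and
\ref{count}.

\section{Proof of Theorem \ref{thm3}}\label{s5}

In this section $k=\C$, and Chern classes are taken in rational
cohomology. We use equivariant completion \cite{Su}, and equivariant
resolution of singularities and principalization of ideals \cite{BM}. In
particular a homogeneous space $U$ has projective models, and any finite
number of them are dominated by another one.

By \eqref{csm}, a morphism of models $\pi:X'\to X$ satisfies
$\pi_*c_i(E_{X'})=c_i(E_X)$. So a class that is non-zero on a model stays
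non-zero on all models dominating it. Call a projective model \emph{good}
if $c_i(E_X)\neq0$ for $0\leq i\leq n-r(U)$. In view of Theorem
\ref{thm1}, we have to show that good models exist. For this it is enough
to treat each $i$ on a projective model of its own.

\begin{proposition}\label{bundle}
Let $Z$ be a good model of a homogeneous space $O$. Let $(W,D_W)$ be a
complete pair and $f:W\to Z$ a morphism with
$f(W\setminus D_W)\subseteq O$. Assume that $f^{-1}(O)\to O$ is a
$\Pp^d$-bundle in which $D_W$ cuts out a hyperplane subbundle. Then
$c_i(E_W)\neq0$ for $0\leq i\leq\dim W-r(O)$.
\end{proposition}

\begin{proof}
On a fiber $\Pp^d$ over $O$, the bundle $E_W$ is an extension of a
trivial bundle by $\Oo(1)^{\oplus d}$. This settles the case $i\leq d$.
The fibers of $W\setminus D_W\to O$ have Euler characteristic $1$, so
\eqref{csm} gives $f_*c_i(E_W)=c_{i-d}(E_Z)$. This settles the case
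$i\geq d$.
\end{proof}

For a model $X$, let $\Delta\subseteq D$ be the closed $G$-stable set of
points $x$ at which $\Lie(G)\to E_X(x)$ is not surjective.

\begin{proposition}\label{orbit}
Let $G$ be reductive and let $X$ be a projective model of $U$. Assume that
$T_{(y)}$ has codimension at most $s$ in $T$ for some $y\in\Delta$. Then
some projective model of $U$ contains an orbit $O$ with $r(O)\leq s-1$
that lies on exactly one boundary component and is not open in it.
\end{proposition}

\begin{proof}
Put $S=T_{(y)}^0$ and $C=C_G(S)$, a connected reductive group. Let $Y$ be
the component of $X^S$ through $y$. By Proposition \ref{fixed} and
\eqref{normal}, $(Y,D|_Y)$ is a $C$-pair with $E_Y=(E_X|_Y)^S$, and $S$
acts trivially on every $L_j|_Y$.

We claim that there are a $T$-fixed point $x\in\Delta\cap Y$ and a
one-parameter subgroup $\lambda$ of $T$ that has positive weight on
$L_j(x)$ whenever $x\in D_j$.

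First choose $\lambda$ regular in $C$ with $Y^\lambda=Y^T$. Let $x$ be a
general point of the fixed component whose Bia\l ynicki-Birula cell is
open in $Y$. The weights of $\lambda$ on $\Tt_Y(x)$, and hence on
$E_Y(x)$, are non-negative. By Proposition \ref{fixed}, those on the
lines $L_j(x)$ with $x\in D_j$ are positive. If $x\in\Delta$, the claim
holds.

Suppose that $x\notin\Delta$. Taking $S$-invariants, we see that
$\Lie(C)\to E_Y(x)$ is onto. So is its restriction to the sum of the
non-negative weight spaces, which is a Borel subalgebra. Hence a Borel
subgroup of $C$ has an open orbit in $Y$.

In this case choose instead a point $x\in\Delta\cap Y$ fixed by a Borel
subgroup of $C$ containing $T$. Let $Q\supseteq T$ be the parabolic
subgroup of $C$ opposite to $C_x$, and put $M=Q\cap C_x$. By the local
structure theorem \cite[Th\'eor\`eme 1.4]{BLV}, there is an $M$-stable
locally closed affine subvariety $\Sigma\ni x$ such that
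$R_u(Q)\times\Sigma\to Y$ is an open immersion. Since $M$ is reductive,
each divisor $D_j\cap\Sigma$ through $x$ has a local equation
$f_j\in\C[\Sigma]$ at $x$ that is an $M$-eigenfunction. A linear relation
among the weights of the $f_j$ would give a non-constant $M$-invariant
Laurent monomial in them, and so a non-constant $Q$-invariant rational
function on $Y$. This is impossible, because $Q$ has an open orbit. So
the weights are linearly independent, and a suitable $\lambda$ exists.
This proves the claim.

Let $m_j>0$ be the weights of $\lambda$ on the $L_j(x)$ with $x\in D_j$.
Suppose that $x$ lies on two components $D_j$ and $D_l$, with
$m_j\geq m_l$. Blow up $D_j\cap D_l$. The logarithmic tangent bundle and
the action map pull back, so $\Delta$ is replaced by its preimage. If
$m_j>m_l$, lift $x$ to the strict transform of $D_j$; the weights
$m_j,m_l$ become $m_j-m_l,m_l$. If $m_j=m_l$, lift $x$ to a point on
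neither strict transform; the two weights become the single weight $m_l$.
In both cases the new point is fixed by $S$ and $\lambda$, the group $S$
acts trivially on the normal lines, and the sum of the weights drops.

After finitely many steps, $x\in\Delta$ lies on a single component, say
$D_1$. Put $O=G\cdot x$. On $L_1(x)$ the torus $S$ acts trivially and
$\lambda$ does not. So $\rk(G_x)\geq\dim S+1$, which gives
$r(O)\leq s-1$. Moreover, the vector field of $\lambda$ spans the kernel
of $E_X(x)\to\Tt_{D_1}(x)$. As $x\in\Delta$, the map
$\Lie(G)\to\Tt_{D_1}(x)$ is not onto, so $O$ is not open in $D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We construct a good model of $U=G/H$ by induction on $n=\dim U$, the case
$n=0$ being trivial. Put $r=r(U)$. Dividing by the kernel of the action
does not change $r$, so we may assume that $G$ acts faithfully.

Suppose first that $G$ is not reductive. Let $R$ be the center of its
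unipotent radical, and put $O=G/RH$. Then $r(O)=r$, and
$RH/H=R/(R\cap H)$ is a vector space of dimension $d\geq1$ on which $RH$
acts by affine transformations. So $U$ is the complement of a hyperplane
subbundle in $G\times^{RH}\Pp^d\to O$. By induction $O$ has a good model
$Z$. Complete $G\times^{RH}\Pp^d$ to a projective model of $U$ that maps
to $Z$. This model is good by Proposition \ref{bundle}.

Now let $G$ be reductive and let $X$ be a projective model. Fix $i$ with
$1\leq i\leq n-r$, and put $s=n-i\geq r$.

\emph{Case 1: $T_{(y)}$ has codimension greater than $s$ in $T$ for all
$y\in\Delta$.} We use degeneracy loci, as in \cite{Ki} and \cite{Hu}.
There are only finitely many groups $T_{(y)}$. So by Proposition
\ref{kernel}, some $s+1$ elements of $\Lie(T)$ give sections of $E_X$
that are independent at every point of $\Delta$. As $\Delta$ is complete,
the same holds for $s+1$ general elements of $\Lie(G)$. Outside $\Delta$
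the bundle $E_X$ is generated by $\Lie(G)$. So the locus where these
general sections are dependent is empty or of pure codimension $i$.

If it were empty, $E_X$ would have a trivial subbundle of rank $s+1>r$,
contrary to Theorem \ref{thm2}. Hence $c_i(E_X)$ is represented by a
non-zero effective cycle \cite[Theorem 14.4]{Fu}. Since $X$ is
projective, $c_i(E_X)\neq0$.

\emph{Case 2: $T_{(y)}$ has codimension at most $s$ for some
$y\in\Delta$.} By Proposition \ref{orbit}, we may assume that $X$
contains an orbit $O$ with $r(O)\leq s-1$ that has codimension $d\geq1$
in $D_1$ and meets no other component of $D$. By induction $O$ has a good
model $Z$.

Let $X^\circ$ be the blow-up of $X\setminus(\overline O\setminus O)$
along $O$. Its exceptional divisor $W^\circ$ is a $\Pp^d$-bundle over
$O$. It meets the rest of the boundary in the hyperplane subbundle cut
out by the strict transform of $D_1$. Complete $X^\circ$ to a projective
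model of $U$. The closure of $W^\circ$ is smooth, and its rational map to
$Z$ has a $G$-stable base scheme disjoint from $X^\circ$. Principalize
the ideals of this base scheme and of the complement of $X^\circ$.

We obtain a projective model $X'\supseteq X^\circ$ in which
$X'\setminus X^\circ$ is a divisor and the closure $W$ of $W^\circ$ maps
to $Z$. Give $W$ the boundary cut out by the other boundary components of
$X'$. Then Proposition \ref{bundle} applies, and
$$
\dim W-r(O)\geq(n-1)-(s-1)=i.
$$
So $c_i(E_W)\neq0$. Finally, $E_{X'}|_W$ is an extension of $E_W$ by
$\Oo_W$, and therefore $c_i(E_{X'})\neq0$.
\end{proof}

\begin{thebibliography}{CGP}

\bibitem[Al1]{Al1}
P. Aluffi: Differential forms with logarithmic poles and
Chern--Schwartz--MacPherson classes of singular varieties.
C. R. Acad. Sci. Paris S\'er. I 329 (1999), 619--624.

\bibitem[Al2]{Al2}
P. Aluffi: Chern classes of blow-ups.
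Math. Proc. Cambridge Philos. Soc. 148 (2010), 227--242.

\bibitem[BB]{BB}
A. Bia\l ynicki-Birula: Some theorems on actions of algebraic groups.
Ann. of Math. 98 (1973), 480--497.

\bibitem[BM]{BM}
E. Bierstone and P. Milman: Canonical desingularization in characteristic
zero by blowing up the maximum strata of a local invariant.
Invent. Math. 128 (1997), 207--302.

\bibitem[Bo]{Bo}
A. Borel: Sous-groupes commutatifs et torsion des groupes de Lie compacts
connexes. T\^ohoku Math. J. 13 (1961), 216--240.

\bibitem[Br1]{Br1}
M. Brion: Log homogeneous varieties. Proceedings of the XVIth Latin
American Algebra Colloquium, Madrid, 2007, 1--39.

\bibitem[Br2]{Br2}
M. Brion: Vanishing theorems for Dolbeault cohomology of log homogeneous
varieties. Tohoku Math. J. 61 (2009), 365--392.

\bibitem[BJ]{BJ}
M. Brion and R. Joshua: Equivariant Chow ring and Chern classes of
wonderful symmetric varieties of minimal rank.
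Transform. Groups 13 (2008), 471--493.

\bibitem[BK]{BK}
M. Brion and I. Kausz: Vanishing of top equivariant Chern classes of
regular embeddings. Asian J. Math. 9 (2005), 489--496.

\bibitem[BLV]{BLV}
M. Brion, D. Luna and Th. Vust: Espaces homog\`enes sph\'eriques.
Invent. Math. 84 (1986), 617--632.

\bibitem[BP]{BP}
M. Brion and E. Peyre: The virtual Poincar\'e polynomials of homogeneous
spaces. Compositio Math. 134 (2002), 319--335.

\bibitem[CNS]{CNS}
A. Chambert-Loir, J. Nicaise and J. Sebag: Motivic Integration.
Progress in Math. 325, Birkh\"auser, 2018.

\bibitem[CGP]{CGP}
B. Conrad, O. Gabber and G. Prasad: Pseudo-reductive Groups.
Second edition, Cambridge University Press, 2015.

\bibitem[EG]{EG}
D. Edidin and W. Graham: Equivariant intersection theory.
Invent. Math. 131 (1998), 595--634.

\bibitem[Fu]{Fu}
W. Fulton: Intersection Theory. Second edition, Springer, 1998.

\bibitem[Gr]{Gr}
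A. Grothendieck: Torsion homologique et sections rationnelles.
S\'eminaire Chevalley, Anneaux de Chow et applications, 1958, expos\'e 5.

\bibitem[HS]{HS}
H. Hopf and H. Samelson: Ein Satz \"uber die Wirkungsr\"aume
geschlossener Liescher Gruppen. Comment. Math. Helv. 13 (1941), 240--251.

\bibitem[Hu]{Hu}
J. Huh: Positivity of Chern classes of Schubert cells and varieties.
J. Algebraic Geom. 25 (2016), 177--199.

\bibitem[Ki]{Ki}
V. Kiritchenko: Chern classes of reductive groups and an adjunction
formula. Ann. Inst. Fourier 56 (2006), 1225--1256.

\bibitem[Ko]{Ko}
C. Kosniowski: Applications of the holomorphic Lefschetz formula.
Bull. London Math. Soc. 2 (1970), 43--48.

\bibitem[Ma]{Ma}
R. MacPherson: Chern classes for singular algebraic varieties.
Ann. of Math. 100 (1974), 423--432.

\bibitem[Su]{Su}
H. Sumihiro: Equivariant completion.
J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem[Th]{Th}
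R. W. Thomason: Une formule de Lefschetz en $K$-th\'eorie \'equivariante
alg\'ebrique. Duke Math. J. 68 (1992), 447--462.

\bibitem[To]{To}
B. Totaro: The torsion index of the spin groups.
Duke Math. J. 129 (2005), 249--290.

\bibitem[We]{We}
A. Weber: Hirzebruch class and Bia\l ynicki-Birula decomposition.
Transform. Groups 22 (2017), 537--557.

\end{thebibliography}
\end{document}
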